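\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CAT}{\mathrm{CAT}}

\title{Convexity and negative curvature\\ in Gromov's small cancellation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the isometric embedding in Gromov's small cancellation theorem for labelled graphs holds up to the constant $1/5$, which is optimal. We also show that the group acts geometrically on a $\CAT(-1)$ complex as soon as every labelled tree appearing twice in the graph has at most $g/32$ edges, where $g$ is the girth.
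\end{abstract}

A finite graph with letters on its edges defines a group, whose relations are the words carried by the closed paths. Let $g$ be the girth of the graph and $\Lambda$ the length of the longest word that can be read at two different places. A theorem of Gromov~\cite{Gro03}, proved in detail by Ollivier~\cite{Oll}, describes the group when $\Lambda<g/6$. It is hyperbolic and has an aspherical presentation, its shortest relation has length $g$, and the graph embeds isometrically in its Cayley graph.

We improve this theorem in two directions. The first concerns the constant. Hyperbolicity fails at $\Lambda=g/6$, whereas Gruber~\cite{Gru} showed that asphericity persists for $\Lambda<g/5$. We prove that the two metric conclusions also persist on this whole range, in a stronger form, and that they fail at $\Lambda=g/5$.

The second direction, which takes up most of the paper, is to replace hyperbolicity by a $\CAT(-1)$ metric. Such a metric does not come for free: a recent preprint~\cite{OAI} constructs a hyperbolic group of dimension two which is not even $\CAT(0)$. Cubulation is not available in general either, since labelled graphs can define groups with property~$(T)$~\cite{OW}. We construct a $\CAT(-1)$ metric under a small cancellation hypothesis on repeated trees in place of repeated words. The constant does not depend on the size or the degrees of the graph. The hypothesis holds for random reduced labellings of expanders of logarithmic girth, over a large enough alphabet.

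\section{Statement and discussion}

We follow the conventions of~\cite{Oll}. The alphabet $S$ is a finite set with a fixed-point-free involution $s\mapsto s^{-1}$. In a \emph{labelled graph} each oriented edge carries a letter, and reversing the edge inverts the letter. The graph is \emph{reduced} if the edges leaving any one vertex carry distinct letters. A \emph{piece} is a reduced word with two different label-preserving immersions in the graph.

Throughout, $\Gamma$ is a finite reduced labelled graph containing a cycle, $g$ is its girth, and $\Lambda$ is the maximal length of a piece. Edges lying on no cycle are allowed. We write $G$ for the group generated by $S$ subject to all words read on closed paths of $\Gamma$, and $Y$ for its Cayley graph.

\begin{thm}\label{thm:convex}
Suppose that $\Lambda<g/5$.
\begin{enumerate}
\item The girth of $Y$ is $g$. Every non-empty cyclically reduced relation of length less than $2g-2\Lambda$ is read on an embedded cycle of $\Gamma$.
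\item Every label-preserving map from a component of $\Gamma$ to $Y$ is an isometric embedding. A reduced path of $Y$ which joins two vertices $u,v$ of the image, and is not contained in the image, has length at least $d(u,v)+g-2\Lambda$.
\end{enumerate}
\end{thm}

Isometric embedding and convexity were known with the constant $1/6$; see~\cite{Oll} and~\cite[Lemma~2.15]{GS}. For $\Lambda<g/5$ the graph satisfies the graphical $C(6)$ condition, under which Gruber~\cite{Gru} proved that the components embed injectively, that $G$ has an aspherical presentation complex, and that $G$ is torsion-free.

\begin{rem}
The constant $1/5$ is optimal for every value of $\Lambda\geq1$. Subdivide each edge of the dodecahedron into $\Lambda$ edges, and label all these edges by distinct generators. Let $\Gamma$ be the disjoint union of the boundaries of the twelve faces, with a path labelled $a^2$ inserted at one corner of the last one, $a$ being a new generator. The longest piece has length $\Lambda$, and $g=5\Lambda$. The first eleven relations kill the original boundary of the last face, so $a^2=1$ in $G$. Thus there is a relation of length $2$, and the last component does not embed.
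\end{rem}

\begin{defi}
A \emph{branched piece} is a finite labelled tree with two different label-preserving immersions in $\Gamma$.
\end{defi}

If $\Gamma$ is a union of circles, branched pieces are just pieces.

\begin{thm}\label{thm:cat}
Let $\Sigma\geq1$ be an integer such that every branched piece of $\Gamma$ has at most $\Sigma$ edges. If $\Sigma\leq g/32$, then $G$ acts freely and cocompactly, by simplicial isometries, on a locally finite piecewise hyperbolic $\CAT(-1)$ complex of dimension less than $7\Sigma/2$.
\end{thm}

\begin{cor}\label{cor:random}
Given $\Delta$ and $A$, the following holds for every large enough alphabet $S$. Let $\Gamma_n$ be graphs of degree at most $\Delta$, of finite girth $g_n\to\infty$, with at most $e^{Ag_n}$ vertices. Then, with probability tending to $1$, a uniformly chosen reduced labelling of $\Gamma_n$ defines a group acting geometrically on a $\CAT(-1)$ complex.
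\end{cor}

The closest earlier results give two-dimensional metrics. When $\Gamma$ is a union of circles and $\Lambda<g/6$, a $\CAT(-1)$ metric is constructed by Brown~\cite{Bro}, by an argument going back to Gromov~\cite{Gro01}; see also Martin~\cite{Mar}. In that case their result is better than Theorem~\ref{thm:cat}. For graphs with branching, Gui~\cite{Gui} obtains $\CAT(0)$ and $\CAT(-1)$ metrics under the conditions $T(q)$, $q\geq5$, which force $\Lambda\leq1$. Theorem~\ref{thm:cat} allows branching together with pieces of length proportional to the girth.

Corollary~\ref{cor:random} may be compared with the fixed point theorems of Izeki, Kondo and Nayatani~\cite{IKN} for randomly labelled expanders, in which the singularities of the $\CAT(0)$ space are bounded in advance.

\section{Idea of proof}

Theorem~\ref{thm:convex} comes from Lyndon's curvature count~\cite[Chapter~V]{LS}. If one side of a diagram consists of $n$ pieces, then the faces along the other side carry at least $n+2$ units of positive curvature. Each unit contributes at least $\Lambda$ edges to that side.

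For Theorem~\ref{thm:cat}, call the copies in $Y$ of the components of $\Gamma$ \emph{blocks}. The small subtrees of $Y$ form a poset, ranked by the number of edges. We modify it so that a subtree which acquires $h$ edges of a block absorbs the whole block, and we stop below a rank $m$ slightly larger than $h$. Both $h$ and $m$ are proportional to $\Sigma$. Our space is the order complex of this poset, with a hyperbolic version of the orthoscheme metric of Brady and McCammond~\cite{BM}.

Each vertex link is the join of a lower link and an upper link. The lower link of a block is a thickened copy of that block, and its essential loops are long because $g$ is large. The upper links are the main difficulty. They lie in the order complex of a lattice of flats of a matroid. This lattice is not modular, so the curvature theorems of~\cite{CCHO,Hir} do not apply.

Instead we study a shortest closed geodesic directly, using one coordinate for each edge. A coordinate is a sinusoid as long as its edge is not absorbed. Rotating an arc, as in the proof of Moussong's lemma given in~\cite[Appendix~I]{Dav}, shows that such a period lasts less than $\pi$. It must then begin and end in two different blocks. Since two blocks share few edges, too few coordinates are available for the geodesic to turn.

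\section{Proof (expanded version)}

\subsection*{Diagrams}

Assume that $\Lambda<g/5$. Consider van Kampen diagrams whose faces read embedded cycles of $\Gamma$. As $\Lambda<g$, the boundary of a face has a unique lift to $\Gamma$. Call the diagram \emph{good} if, for each interior edge, the lifts given by its two sides differ. We use the following result of Gruber~\cite[Lemma~2.13]{Gru}, which builds on~\cite{Oll}: under the graphical $C(6)$ condition, and so when $\Lambda<g/5$, every word equal to $1$ in $G$ is the boundary word of a good diagram.

\begin{lem}\label{lem:disc}
Let $D$ be a good diagram homeomorphic to a disc. Cut its boundary into two paths $x$ and $y$, either of which may be a point. Suppose that every subpath of $x$ whose inner vertices have degree $2$ has length at most $\Lambda$. Then $\abs y\geq\abs x+g-2\Lambda$. If $x$ is a single vertex of degree at least $3$, then $\abs y\geq2g-2\Lambda$.
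\end{lem}

\begin{proof}
There is no vertex of degree $1$, since the faces read cyclically reduced words. Mark the endpoints of $x$ and all vertices of degree at least $3$. Let $c\leq2$ be the number of marked vertices of degree $2$. The marked vertices cut the $1$-skeleton into arcs. Interior arcs are pieces, so all arcs outside $y$ have length at most $\Lambda$.

Let $n$ be the number of arcs in $x$. For a face $f$, let $j(f)$ be the number of its sides lying in $y$, and $i(f)$ the number of its other sides, with multiplicity. If there are $V$ marked vertices, $N$ arcs and $\Phi$ faces, then
\[
V-N+\Phi=1,\qquad 3V\leq2N+c,\qquad 2N=n+\sum_f\bigl(i(f)+2j(f)\bigr).
\]
Hence $\sum_f(6-i(f)-2j(f))\geq n+6-2c$. A face with $j(f)=0$ has $i(f)\geq6$, because $g>5\Lambda$. Therefore
\[
\sum_{j(f)\geq1}\bigl(4-i(f)\bigr)\geq n+6-2c .
\]
This sum has $q\geq1$ terms, and $q\geq2$ if $c=0$. Finally,
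\[
\abs y\geq\sum_{j(f)\geq1}\bigl(g-i(f)\Lambda\bigr)\geq q(g-4\Lambda)+(n+6-2c)\Lambda .
\]
Both assertions follow, since $\abs x\leq n\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
A good disc with no boundary vertex of degree at least $3$ is a single face. By the lemma, any other good disc has boundary length at least $2g-2\Lambda$. A diagram for a non-empty cyclically reduced word has no vertex of degree $1$, so it is a disc or contains at least two maximal discs. This proves the first assertion.

Now let $u,v$ be vertices of a component of $\Gamma$, and let $y$ be a reduced path joining their images in $Y$. As in~\cite{Oll,GS}, we let the path in $\Gamma$ vary. Among all pairs formed by a path $x$ from $u$ to $v$ in $\Gamma$ and a good diagram $D$ with boundary $xy^{-1}$, choose one for which $D$ has the fewest edges.

Suppose an edge of the side $x$ lies on a face and has the same lift through $x$ as through that face. We could delete the edge and the face and reroute $x$ around the rest of the face, contrary to minimality. So every subpath of $x$ running along one face is a piece.

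The side $x$ is embedded in $D$. Otherwise take a shortest non-trivial closed subpath. It is either a spur, which could be deleted, or the whole boundary of a disc, which Lemma~\ref{lem:disc} forbids.

If $D$ has no face, it follows that $x$ and $y$ carry the same word. Otherwise, $x$ meets each maximal disc of $D$ in at most one subpath, and Lemma~\ref{lem:disc} applies to each of these discs. The remaining boundary edges of the discs belong to $y$, and so does every edge of $x$ lying on no face. Summing gives $\abs y\geq\abs x+g-2\Lambda$.

Thus $y$ either is the image of a path from $u$ to $v$, or has length at least $d_\Gamma(u,v)+g-2\Lambda$. This proves the second assertion.
\end{proof}

\subsection*{The complex}

Assume now that $g\geq32\Sigma$. Since $\Lambda\leq\Sigma$, Theorem~\ref{thm:convex} applies. The group $G$ is non-trivial and torsion-free, hence infinite. Put
\[
h=3\Sigma,\qquad k=\lceil\Sigma/2\rceil,\qquad m=h+k,\qquad \mu=m-\tfrac1{100}.
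\]

A \emph{block} is the image in $Y$ of a component of $\Gamma$ containing a cycle, under a label-preserving map. We identify a subgraph with its set of edges, so that $\abs Q$ counts edges.

Two distinct blocks share at most $\Sigma$ edges. Indeed, their intersection is convex, hence connected. Its two maps to $\Gamma$ differ at every vertex, as otherwise the blocks would coincide. So all its subtrees are branched pieces, and it has no cycle because $g-1>\Sigma$.

\begin{defi}\label{def:flat}
A set $Q$ of edges of $Y$ is a \emph{flat} in either of the following cases.
\begin{itemize}
\item[(a)] $\abs Q<m$, and $\abs{Q\cap B}<h$ for every block $B$. Its \emph{rank} is then $\abs Q$.
\item[(b)] $Q$ contains a block $B$, and $\abs{Q\setminus B}<k$. Its \emph{rank} is then $h+\abs{Q\setminus B}$.
\end{itemize}
A \emph{patch} is either a non-empty connected flat, or a vertex of $Y$, which has rank $0$.
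\end{defi}

If a flat $Q$ contains a block $B$, then every other block $B'$ satisfies
\begin{equation}\label{eq:other}
\abs{Q\cap B'}\leq\Sigma+k-1<h/2 .
\end{equation}
In particular a flat contains at most one block. The rank is strictly increasing under inclusion and is less than $m$.

\begin{lem}\label{lem:patch}
Every patch is convex in $Y$. It is either a tree, or a block with trees attached, each at one vertex.
\end{lem}

\begin{proof}
In case (a) both claims hold because $Y$ has girth $g\geq2m$. Let $P\supset B$ be a patch of type (b). An embedded cycle of $P$ not contained in $B$ would have length less than $k$, or would contain a path of length less than $k$ which leaves $B$ and returns to it. Theorem~\ref{thm:convex} excludes both.

Let $y$ be a geodesic with endpoints in $P$. Extend it, by paths $p,q\subset P$ of length less than $k$, to a path $pyq$ with endpoints $u,v\in B$. Then $\abs{pyq}<d(u,v)+4k$, and $4k\leq g-2\Lambda$. So the reduction of $pyq$ lies in $B$, and hence $y\subset P$.
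\end{proof}

Let $X$ be the simplicial complex whose vertices are the patches and whose simplices are the chains of patches. It is locally finite, of dimension at most $m-1<7\Sigma/2$. The action of $G$ is cocompact and has finite, hence trivial, stabilizers.

The complex $X$ is simply connected. Indeed, the patches of rank at most $1$ span a subdivided copy of $Y$, and the patches contained in a given patch $P$ span a cone $X_P$. Choose a vertex $v_P$ in each patch $P$. For $Q\subset P$, the edge path $v_Q,Q,P,v_P$ is homotopic in $X_P$ to a path of $Y$. So every loop of $X$ can be pushed into $Y$. The cycles of the blocks normally generate $\pi_1(Y)$, and each of them lies in a cone $X_B$.

We now define the metric. The numbers $a_i=(\mu-i)/(m-i)$, for $0\leq i<m$, are positive and decreasing. Choose points $p_0,\ldots,p_{m-1}$ in hyperbolic space such that $[p_i,p_{i+1}]$ is orthogonal to the span of $p_0,\ldots,p_i$ and $\cosh^2d(p_i,p_{i+1})=a_i/a_{i+1}$. By the hyperbolic Pythagorean theorem, $\cosh^2d(p_i,p_j)=a_i/a_j$ for $i\leq j$. Give each simplex of $X$ the metric obtained by sending a patch of rank $i$ to $p_i$.

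Any three of these points form a triangle with a right angle at the point of middle index. Hence the link of a patch $P$ is a spherical join $L^-(P)*L^+(P)$, where the \emph{lower link} $L^-(P)$ is spanned by the smaller patches and the \emph{upper link} $L^+(P)$ by the larger ones. In a right triangle, the cosine of an acute angle is $\tanh(\text{adjacent side})/\tanh(\text{hypotenuse})$. This gives
\begin{align}
\cos^2\angle_{p_0}(p_i,p_j)&=\frac{i(m-j)}{j(m-i)}&&(0<i<j),\label{eq:up}\\
\cos^2\angle_{p_r}(p_i,p_j)&=\frac{(r-j)(\mu-i)}{(r-i)(\mu-j)}&&(i<j<r).\label{eq:down}
\end{align}
By the link condition and the Cartan--Hadamard theorem~\cite[II.5.2, II.4.1]{BH}, Theorem~\ref{thm:cat} will follow once all upper and lower links are shown to be $\CAT(1)$.

We use the following standard facts from~\cite[II.3, II.5]{BH}. A space is $\CAT(1)$ if and only if its Euclidean cone is $\CAT(0)$. A join is $\CAT(1)$ if and only if its factors are. A finite piecewise spherical complex is $\CAT(1)$ if and only if its vertex links are $\CAT(1)$ and it has no closed geodesic of length less than $2\pi$. Here and below, closed geodesics are local geodesics parametrized by arc length.

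We also need a theorem of Bowditch~\cite[\S3.1]{Bow}. Call a loop \emph{shrinkable} if it can be homotoped to a point through loops of non-increasing length. A compact locally $\CAT(1)$ space which is not $\CAT(1)$ has a shortest closed geodesic $\gamma$, of length $\ell<2\pi$. This loop is not shrinkable, whereas every loop of length less than $\ell$ is. Since a non-geodesic loop can be shortened continuously, we obtain:
\begin{itemize}
\item[$(*)$] Every loop homotopic to $\gamma$ through loops of length $\ell$ is, up to parametrization, a closed geodesic.
\end{itemize}

Finally, consider a positively homogeneous function on a Euclidean cone which is concave along local geodesics. Its restriction $\varphi$ to a unit speed local geodesic of the base satisfies $\varphi''+\varphi\leq0$ in the sense of distributions, with equality where the function is affine. In particular, $\int\varphi\leq0$ over any closed geodesic.

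\subsection*{Upper links}

Fix a vertex $o$ of $Y$. Let $E$ be the edge set of a ball about $o$ which contains all patches through $o$ and has more edges than any flat. In this subsection we keep only the blocks at distance less than $k$ from $o$. A \emph{flat} now means either a subset of $E$ satisfying Definition~\ref{def:flat} for these blocks, or $E$ itself, to which we give rank $m$.

A connected graph through $o$ with fewer than $m$ edges has fewer than $h$ edges in any discarded block. So the patches through $o$ are exactly the connected flats through $o$ other than $E$, with the empty flat standing for $o$.

For a flat $Q$ and an edge $e\notin Q$, there is a smallest flat $Q\vee e$ containing both, and its rank is that of $Q$ plus one. Indeed, if $Q$ has rank $m-1$ it is $E$. Otherwise it is $Q\cup\{e\}$, unless $e$ lies in a block $B$ with $\abs{Q\cap B}=h-1$; in that case it is $Q\cup B$, by~\eqref{eq:other}. Hence ranks are consecutive along maximal chains. For $e\in Q$ we set $Q\vee e=Q$.

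Let $P\subset P'$ be flats whose ranks differ by $n\geq1$. Let $\F(P,P')$ be the set of functions $u\colon P'\setminus P\to\R$ such that $P\cup\{u\geq t\}$ is a flat for every $t$. This is a Bergman fan, as in~\cite{AK}. A maximal chain $P=Q_0\subset\cdots\subset Q_n=P'$ defines a \emph{chamber}, made of the functions taking a constant value $t_j$ on each $Q_j\setminus Q_{j-1}$, with $t_1\geq\cdots\geq t_n$. We call $t_j$ the \emph{level carried by} $Q_j\setminus Q_{j-1}$.

Give each chamber the metric $\sum dt_j^2$, and put $\sigma(u)=\sum t_j$. Then $\F(P,P')$ is the product of the line of constant functions with the Euclidean cone over the finite piecewise spherical complex
\[
L(P,P')=\Bigl\{u:\ \sigma(u)=0,\ \textstyle\sum t_j^2=1\Bigr\}.
\]

\begin{lem}\label{lem:var}
Let $u$ move along a local geodesic of $\F(P,P')$.
\begin{enumerate}
\item Each coordinate $u_e$ is a concave function of time.
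\item Suppose that at some time $Q=P\cup\{u\geq t\}$ is different from $E$. Let $A\subset Q\setminus P$; if $Q$ contains a block $B$, assume that $A$ contains all or none of $B\setminus P$. Then, near that time, the number of levels carried by subsets of $A$ is constant, and their sum $\sigma_A$ is an affine function of time.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\geq0$, define $u\oplus se$ by replacing the flat $R=P\cup\{u\geq t\}$ with $R\vee e$ for every $t\leq u_e+s$. This depends continuously on $u$ and $s$. In a chamber with $e\in Q_j\setminus Q_{j-1}$, the new chain is
\[
Q_0,\ \ldots,\ Q_i,\ Q_i\vee e,\ \ldots,\ Q_{j-1}\vee e=Q_j,\ \ldots,\ Q_n
\]
for a suitable $i<j$. Up to order, the levels are unchanged except that $t_j=u_e$ becomes $u_e+s$. So if $s$ depends on time, the path $u\oplus se$ has squared speed $\abs{u'}^2+2s'u_e'+s'^2$. Geodesics locally minimize energy, so $\int s'u_e'\geq0$ for all $s\geq0$ with small support. This means that $u_e$ is concave.

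For the second assertion, note that $Q$ remains a superlevel set at nearby times. If $Q$ contains no block, all its subsets are flats, ranked by cardinality. If $Q\supset B$, then by~\eqref{eq:other} a subset $R\subset Q$ is a flat exactly when $R\supset B$ or $\abs{R\cap B}<h$, and its rank is $\min(h,\abs{R\cap B})+\abs{R\setminus B}$.

In both cases each level is carried by a subset of $A$ or of its complement, and the number of the former is constant. Moreover, adding a small constant $s$ of either sign to $u$ on $A$ preserves $\F(P,P')$, and adds $s$ to exactly these levels. The same energy computation gives $\int s'\sigma_A'=0$.
\end{proof}

\begin{prop}\label{prop:fan}
The complex $L(P,P')$ is $\CAT(1)$, and so $\F(P,P')$ is $\CAT(0)$.
\end{prop}

\begin{proof}
We argue by induction on $n$. For $n\leq2$ the complex is empty or discrete. The link of a vertex $Q$ is $L(P,Q)*L(Q,P')$, so we may assume that $L=L(P,P')$ is locally $\CAT(1)$. Suppose it is not $\CAT(1)$. Let $\gamma\colon\R\to L$ be a shortest closed geodesic, of period $\ell<2\pi$. By Lemma~\ref{lem:var}, its coordinates satisfy $\gamma_e''+\gamma_e\leq0$.

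Extend each function $\gamma(t)$ by $+\infty$ on $P$ and by $-\infty$ outside $P'$. When $C$ is a block or $C=E$, put $\tau_C(t)=\min_{f\in C}\gamma_f(t)$. If $\tau_C$ is finite, then it too satisfies $\tau_C''+\tau_C\leq0$.

Call an edge $e\in P'\setminus P$ \emph{free} at time $t$ if $\gamma_e(t)>\tau_C(t)$ for every such $C$ containing $e$. This is an open condition. Lemma~\ref{lem:var}, with $A=\{e\}$, shows that $\gamma_e''+\gamma_e=0$ while $e$ is free. If $e$ is always free, then $\gamma_e=0$, since $\ell<2\pi$. Otherwise the times at which $e$ is free form intervals of length at most $\ell$, which we call the \emph{runs} of $e$. An \emph{event} is an endpoint of a run of some edge. There are finitely many events in each period, because a period of $\gamma$ consists of finitely many arcs in simplices.

\medskip\noindent\emph{Step 1: a bound on coordinates.}
Put $c=\sqrt{1-1/n}$. In each chamber, the restriction of $u_e$ to $\{\sigma=0\}$ is the scalar product with a vector of norm $c$. Hence $\gamma_e^2+\gamma_e'^2\leq c^2$, and $\arccos(\gamma_e/c)$ is $1$-Lipschitz. If this function takes the value $\delta$ at $t_*$, then $\gamma_e(t_*+t)\geq c(\cos t-\delta)$ for $\abs t\leq\ell/2$. As $\int\gamma_e\leq0$, we get
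\begin{equation}\label{eq:away}
\arccos(\gamma_e/c)\geq\frac{2\sin(\ell/2)}{\ell}>0
\end{equation}
at all times. This holds for every closed geodesic of length $\ell$.

\medskip\noindent\emph{Step 2: runs are shorter than $\pi$.}
Suppose that a run of $e$ contains $(0,\pi)$. Put $\bar\gamma(t)=(\cos t,\sin t,0)$. Choose $v\in\R^3$ of norm $c$ such that $\gamma_e=\langle v,\bar\gamma\rangle$ on $[0,\pi]$.

The third coordinate of $v$ is non-zero. Otherwise $\gamma_e$ would take the value $c$ on $[0,\pi]$, contrary to~\eqref{eq:away}, or the value $-c$ on $(0,\pi)$. In the latter case $e$ would be free at a time when it has the lowest level. Then no $C$ containing $e$ lies in $P'$, so $e$ is always free and has no run.

For $\lambda\geq0$ put $s=\lambda\sin t$. On $[0,\pi]$, take the path $\gamma\oplus se$ and subtract the mean of its levels. The squared norm, squared speed and $e$-coordinate of the result are
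\[
1+2s\gamma_e+c^2s^2,\qquad 1+2s'\gamma_e'+c^2s'^2,\qquad \gamma_e+c^2s .
\]
These are also the squared norm, squared speed and scalar product with $v$ of the path $\bar\gamma+sv$ in $\R^3$. The latter projects radially onto the half great circle from $(1,0,0)$ to $(-1,0,0)$ through the direction of $(0,1,0)+\lambda v$. So the radial projection of our path to $L$ has length $\pi$.

Substituting it for $\gamma|_{[0,\pi]}$ gives a continuous family of loops of length $\ell$. By $(*)$, they are all closed geodesics. But their $e$-coordinate at $t=\pi/2$ tends to $c$ as $\lambda\to\infty$, which contradicts~\eqref{eq:away}.

\medskip\noindent\emph{Step 3: a run joins two different blocks.}
At each end of a run of $e$, we have $\gamma_e=\tau_C$ for some $C$ containing $e$. The same $C$ cannot serve at both ends. Otherwise $y=\gamma_e-\tau_C$ would be positive on the run, vanish at its ends, and satisfy $y''+y\geq0$; by Sturm comparison the run would have length at least $\pi$.

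If $\gamma_e=\tau_E$ at one end, then every $C$ containing $e$ serves at that end, which is therefore impossible. So $\gamma_e>\tau_E$ on the closed run, and its two ends are served by two different blocks containing $e$.

Let $Q(t)=\{f\in E:\gamma_f(t)>\tau_E(t)\}$. This is a flat other than $E$, so it contains at most one block. We have shown that at each event $t$ it does contain a block $B(t)$, that the two ends of a run have different blocks, and that $e\in Q(t)$ throughout each closed run of $e$.

There is at least one run. Otherwise, at each time, every coordinate would equal $0$, or $\tau_E$, or $\tau_B$ for the block $B\subset Q(t)$. Only finitely many points of $L$ take at most two non-zero values, so $\gamma$ would be constant.

\medskip\noindent\emph{Step 4: counting.}
By Step~3 there are consecutive events $t_0<t_1<\cdots<t_{p+1}$, with $p\geq1$, such that $t_1,\ldots,t_p$ have the same block $B$, while $B(t_0)$ and $B(t_{p+1})$ differ from $B$. Let $W$ be the set of edges of $B$ which lie in $P$ or are free at some time in $(t_0,t_{p+1})$. No run has both ends among $t_1,\ldots,t_p$. Hence $W\subset Q(t_0)\cup Q(t_{p+1})$, and~\eqref{eq:other} gives
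\[
\abs W<h .
\]

For $t$ near $t_1$, the block $B$ lies in $Q(t)$ and is the only one to do so. So every $f\in B\setminus P$ with $\gamma_f>\tau_B$ is free, and belongs to $W$. The sum of the $h-\abs{B\cap P}$ levels carried by subsets of $B\setminus P$ is therefore
\[
\sigma_{B\setminus P}=\sum_{f\in W\setminus P}\gamma_f+(h-\abs W)\,\tau_B .
\]
By Lemma~\ref{lem:var}, the left side solves $\varphi''+\varphi=0$ near $t_1$. Each function on the right satisfies $\varphi''+\varphi\leq0$ and has a positive coefficient. So each of them solves the equation as well.

Let $e$ be an edge with a run having $t_1$ as an endpoint. Then $e\in W\setminus P$. Near $t_1$, the function $\gamma_e-\tau_B$ is a non-negative solution of $\varphi''+\varphi=0$ which vanishes at $t_1$. It is thus zero near $t_1$. This is absurd, since $e$ is free on one side of $t_1$.
\end{proof}

It remains to pass from flats to connected flats. For each $f\in E$ not incident to $o$, choose as its \emph{parent} the last edge of a shortest path from $o$ to $f$. Write $e\preceq f$ if $e=f$ or $e$ is an ancestor of $f$. The ancestors of an edge form a geodesic from $o$ to that edge. So by Lemma~\ref{lem:patch}, the patches through $o$ are exactly the flats other than $E$ which are closed under taking parents.

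Let $P$ be $E$ or a patch of positive rank through $o$, and put
\[
\F_o(P)=\{u\in\F(\emptyset,P):\ u_e\geq u_f\text{ whenever }e\preceq f\}.
\]
It consists of the functions whose proper superlevel sets are patches through $o$.

\begin{lem}\label{lem:sub}
The subset $\F_o(P)$ and the function $u\mapsto\max u$ are convex in $\F(\emptyset,P)$.
\end{lem}

\begin{proof}
First let $B$ be a block and $p$ a shortest path from $o$ to $B$. The patch $B\cup p$ is convex, so every geodesic from $o$ to a vertex of $B$ consists of $p$ followed by a path in $B$. Hence an edge outside $B$ is an ancestor of all edges of $B$ or of none.

The set $\F_o(P)$ is the zero set of $\psi(u)=\max_{e\preceq f}(u_f-u_e)\geq0$. Consider a point of a geodesic at which $\psi(u)=u_f-u_e>0$, with $e\preceq f$. Put $Q=\{u\geq u_f\}$ and $A=\{f'\in Q:e\preceq f'\}$. By maximality, $u$ is constant on $A$ at this point.

Since $e\notin Q$, the previous observation shows that Lemma~\ref{lem:var} applies to $A$. So the mean of the levels carried by subsets of $A$, minus $u_e$, is convex near our point. It is at most $\psi$, with equality at the point. Thus $\psi$ is convex wherever it is positive, and its zero set is convex.

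Likewise, at a non-constant $u$, the mean of the levels carried by subsets of $A=\{u=\max u\}$ is a local affine lower support for $\max u$. At a constant $u$, use the mean of all levels.
\end{proof}

\begin{cor}\label{cor:upper}
All upper links are $\CAT(1)$.
\end{cor}

\begin{proof}
The space $\F_o(E)$ is $\CAT(0)$. It is the product of a line with the cone over the order complex of the patches strictly containing $o$. For nested patches of ranks $i\leq j$, the projections of their indicator functions to $\{\sigma=0\}$ have scalar product $i(m-j)/m$. By~\eqref{eq:up}, this order complex is isometric to $L^+(o)$, which is therefore $\CAT(1)$. For any other patch $P$ through $o$, the complex $L^+(P)$ is a join factor of the link of $P$ in $L^+(o)$.
\end{proof}

\subsection*{Lower links}

\begin{prop}\label{prop:lower}
All lower links are $\CAT(1)$.
\end{prop}

\begin{proof}
Let $P$ be a patch of rank $r\geq1$, and argue by induction on $r$. The link of a vertex $Q$ in $L^-(P)$ is the join of $L^-(Q)$ with the complex of patches strictly between $Q$ and $P$. The latter is a join factor of the link of $P$ in $L^+(Q)$. So $L^-(P)$ is locally $\CAT(1)$, and it suffices to exclude a closed geodesic $\gamma$ of length $\ell<2\pi$.

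We first describe the cone over $L^-(P)$. Put $\kappa=\mu-r>0$. For a maximal chain of patches $Q_0\subset\cdots\subset Q_r=P$, represent $Q_i$, for $i<r$, by the indicator function $z_i$ of the edges of $P\setminus Q_i$. The non-negative combinations of the $z_i$ are the functions $z$ with a constant value $t_j$ on each $Q_j\setminus Q_{j-1}$, where $0\leq t_1\leq\cdots\leq t_r$. Equip them with the quadratic form
\begin{equation}\label{eq:form}
\sum t_j^2+\frac{\sigma^2}{\kappa},\qquad\text{where }\sigma=\sum t_j .
\end{equation}
Then $\langle z_i,z_j\rangle=(r-j)(\mu-i)/\kappa$ for $i\leq j$. By~\eqref{eq:down}, this is the metric of the cone over the corresponding simplex.

For a vertex $o$ of $P$, let $L_o\subset L^-(P)$ be spanned by the patches containing $o$. Define $L_e$ similarly for an edge $e$. The map $u=-z$ identifies the cone over $L_o$ with $\{u\in\F_o(P):\max u\leq0\}$, except that the line of constant functions is rescaled. Rescaling that factor changes neither the geodesics nor the $\CAT(0)$ property.

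By Lemma~\ref{lem:sub}, the cone over $L_o$ is therefore $\CAT(0)$, and $\sigma$ is affine on it. If $e$ is incident to $o$, the cone over $L_e$ is its subset $\{u_e\geq0\}$, which is convex by Lemma~\ref{lem:var}.

\medskip\noindent\emph{First case: $P$ is not a block.}
By Lemma~\ref{lem:patch}, $P$ has a vertex $w$ of degree $1$ whose edge $f$ lies in no block contained in $P$. The open star of $w$ in $L^-(P)$ is $L_w\setminus L_f$.

On a closed arc of $\gamma$ contained in $L_w$, the function $\sigma$ is a positive solution of $\varphi''+\varphi=0$. Such an arc thus has length less than $\pi$, and is a minimizing geodesic of the $\CAT(1)$ space $L_w$. If its ends are in $L_f$, it stays in $L_f$ by convexity. Hence $\gamma$ avoids the open star of $w$.

Removing $f$ and $w$ from a patch in $P$ other than $w$ leaves a patch. So, away from that open star, we may increase $z_f$ by any $s\geq0$; up to order, this adds $s$ to one $t_j$ and preserves the others. The energy argument of Lemma~\ref{lem:var}, applied to the form~\eqref{eq:form}, shows that $\varphi=z_f+\sigma/\kappa$ satisfies $\varphi''+\varphi\leq0$ along $\gamma$. Thus $\int\varphi\leq0$, whereas $\varphi>0$. This is a contradiction.

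\medskip\noindent\emph{Second case: $P$ is a block.}
Here $r=h$, and the smaller patches are the subtrees of $P$ with fewer than $h$ edges. Let $U$ be the universal cover of $P$. The chains of subtrees of $U$ with fewer than $h$ edges form a covering $\tilde L$ of $L^-(P)$, with deck group $\pi_1(P)$.

The complex $\tilde L$ consists of one copy of some $L_o$ for each vertex of $U$, glued along copies of the $L_e$ according to the edges of $U$. Apply Reshetnyak's gluing theorem~\cite[II.11.1]{BH} to the cones: the union over any finite subtree of $U$ is $\CAT(1)$. So $\gamma$ does not lift to a closed loop. Its lift satisfies $\tilde\gamma(t+\ell)=a\tilde\gamma(t)$, where the deck transformation $a$ translates a line of $U$ by some $N\geq g$.

Projection to this line gives a $1$-Lipschitz function $b\colon U\to\R$ with $b\circ a=b+N$. To a subtree $Q$ with fewer than $h$ edges, associate the interval
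\[
J(Q)=\Bigl[\,\min_Qb+\abs Q,\ \min_Qb+h\,\Bigr],
\]
of length $h-\abs Q$. If $Q\subset Q'$, then $0\leq\min_Qb-\min_{Q'}b\leq\abs{Q'}-\abs Q$, so $J(Q)\supset J(Q')$.

Send the vector representing $Q$ to the indicator function of $J(Q)$, and extend linearly on each cone. The image $\phi\in L^2(\R)$ of a point is supported in an interval of length at most $h$, and $\int\phi=\sigma$. On each cone the map is an isometry for the form $\sum t_j^2$.

Thus $\tilde\gamma$ gives a path $\phi_t$ of speed at most $1$, such that $\phi_{t+\ell}$ is the translate of $\phi_t$ by $N$. Since $h\leq6k$ and $\kappa\geq0.99k$, the Cauchy--Schwarz inequality gives
\[
1=\norm{\phi_t}^2+\frac{\sigma^2}{\kappa}\leq\Bigl(1+\frac h\kappa\Bigr)\norm{\phi_t}^2\leq\frac{64}{9}\norm{\phi_t}^2 .
\]
So the path $\omega_t=\phi_t/\norm{\phi_t}$ in the unit sphere has speed at most $8/3$.

For $j\in\Z$, let $\theta_j(\omega)\in[0,\pi/2]$ be the arcsine of the norm of the restriction of $\omega$ to $[jh,\infty)$. This is a $1$-Lipschitz function on the unit sphere. Because of the size of the supports, at any time at most one $\theta_j(\omega_t)$ lies strictly between $0$ and $\pi/2$. Over $q$ periods, at least $qN/h-O(1)$ of these functions go from $0$ to $\pi/2$. Letting $q\to\infty$, we get
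\[
\frac83\,\ell\geq\frac\pi2\cdot\frac Nh\geq\frac\pi2\cdot\frac{32}{3}.
\]
Hence $\ell\geq2\pi$, a contradiction.
\end{proof}

Corollary~\ref{cor:upper} and Proposition~\ref{prop:lower} complete the proof of Theorem~\ref{thm:cat}.

\subsection*{Random labellings}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Put $N=\lfloor g_n/32\rfloor+1$. By Theorem~\ref{thm:cat}, it is enough to exclude branched pieces with at least $N$ edges. Two different label-preserving immersions of a tree in a reduced graph differ at every vertex. So we may restrict to trees $T$ with exactly $N$ edges.

The two immersions $\alpha,\beta$ of such a tree are injective, as $N<g_n$. For every edge $e$ of $T$, the unoriented edges $\alpha(e)$ and $\beta(e)$ are distinct, as no letter is its own inverse. A triple $(T,\alpha,\beta)$ is determined by the two images of a walk around $T$. Hence there are at most $e^{2Ag_n}\Delta^{4N}\leq(e^{64A}\Delta^4)^N$ triples to consider.

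Fix one of them. Declare two edges $e,e'$ of $T$ adjacent if $\alpha(e)=\beta(e')$ or $\alpha(e')=\beta(e)$. This relation has degree at most $2$, so there is a set $W$ of at least $N/3$ edges with $\alpha(W)\cap\beta(W)=\emptyset$.

Given all other labels, the label of an edge of $\Gamma_n$ is uniform among at least $\abs S-2\Delta$ letters. Reveal the labels outside $\beta(W)$ first, and then those of $\beta(W)$ one at a time. The probability that $\alpha$ and $\beta$ induce the same labelling of $T$ is at most $(\abs S-2\Delta)^{-N/3}$. The union bound tends to $0$ as soon as $\abs S-2\Delta>e^{192A}\Delta^{12}$.
\end{proof}

\section{Further remarks}

\begin{rem}
The bounds $2g-2\Lambda$ and $d(u,v)+g-2\Lambda$ in Theorem~\ref{thm:convex} are both attained, by two circles of length $g$ which share one word of length $\Lambda$ and have no other repeated letter.
\end{rem}

\begin{rem}
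The statement one would most like is that $G$ is $\CAT(-1)$ whenever $\Lambda<g/6$. We have neither proved nor disproved it, and Theorem~\ref{thm:cat} falls short of it in two ways.

First, we do not claim that $1/32$ is optimal. The theorem fails with $1/6$ in its place, as shown by the relator $abca^{-1}b^{-1}c^{-1}$, which defines $\Z^2$.

Second, we bound the number of edges of a repeated tree, whereas $\Lambda$ bounds only its diameter. The stronger bound enters through~\eqref{eq:other}, which is used both to set up the flats and in Step~4 of Proposition~\ref{prop:fan}. We do not know whether $\Sigma$ can be replaced by $\Lambda$, even at the cost of a smaller constant.
\end{rem}

\end{document}
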